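\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Stability for the supercritical NLW outside a ball]{A short proof of stability for the supercritical defocusing NLW outside a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  D'Ancona proved that, for the equation $\square u+|u|^{p-1}u=0$ outside the unit ball of $\mathbb{R}^{n}$, $n\ge3$, with Dirichlet conditions, smooth data close to large radial data produce global solutions. We give a short proof of this theorem. A one dimensional Morawetz identity takes the place of the Penrose transform, and the equation for the perturbation is used only at the level of the energy. The argument needs no weights and works for $p>\max\{5,n-2\}$. The perturbation has to be bounded in a higher Sobolev norm, but small only in the energy norm.
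\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The defocusing wave equation $\square u+|u|^{p-1}u=0$ on $\mathbb{R}\times\mathbb{R}^{n}$, $n\ge3$, is globally well posed in the energy space up to the critical power $p=1+\frac{4}{n-2}$ (see \cite{ShatahStruwe}). For larger powers the energy no longer controls the nonlinear term; we refer to \cite{SWZ} for recent work on blow up in this range. A radial function of finite energy, however, is bounded away from the origin. Thus on $\Omega=\{x\in\mathbb{R}^{n}:|x|>1\}$ the mixed problem
\begin{equation}\label{eq:pb}
  \square v+f(v)=0,\qquad
  (v,v_{t})|_{t=0}=(v_{0},v_{1}),\qquad
  v|_{\partial\Omega}=0,\qquad
  f(s)=|s|^{p-1}s,
\end{equation}
has global real valued radial solutions for every $p$, with conserved energy
\begin{equation*}
  E(v)=\int_{\Omega}\Bigl(\frac12|\partial v|^{2}+\frac{|v|^{p+1}}{p+1}\Bigr)dx,
  \qquad \partial=\nabla_{t,x}.
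\end{equation*}

D'Ancona \cite{DAncona} showed that for large $p$ these solutions are stable under nonradial perturbations of the data. His proof derives pointwise decay of the radial solution from the Penrose transform. It then establishes higher order Strichartz estimates for the linearized operator, and applies them to the derivatives of the perturbation. Our purpose is to show that none of these three steps is needed.

Throughout the paper $N$ is an integer and
\begin{equation}\label{eq:range}
  n\ge3,\qquad N\ge n-2,\qquad p>\max\{5,N\}.
\end{equation}
In particular $N\ge1$ and $N+1>\frac n2$. Let $f_{k}$ be the function defined by the chain rule, $\partial_{t}^{k}f(v)=f_{k}(v,\partial_{t}v,\dots,\partial_{t}^{k}v)$, and set
\begin{equation}\label{eq:psi}
  \psi_{0}=v_{0},\qquad\psi_{1}=v_{1},\qquad
  \psi_{k+2}=\Delta\psi_{k}-f_{k}(\psi_{0},\dots,\psi_{k}).
\end{equation}
Data $(v_{0},v_{1})\in H^{N+1}(\Omega)\times H^{N}(\Omega)$ satisfy the \emph{nonlinear compatibility conditions of order $N$} if $\psi_{0},\dots,\psi_{N}\in H^{1}_{0}(\Omega)$. We call $\mathcal{D}_{R}$ the set of such data with $\|v_{0}\|_{H^{N+1}}+\|v_{1}\|_{H^{N}}\le R$. Solutions are sought in the class
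\begin{equation}\label{eq:class}
  v\in C^{k}H^{N+1-k}\cap C^{N}H^{1}_{0}\quad\text{for all}\quad 0\le k\le N+1,
\end{equation}
where $C^{k}Y=C^{k}([0,\infty);Y)$. We write $L^{q}Y=L^{q}(0,\infty;Y)$, $L^{q}_{T}Y=L^{q}(0,T;Y)$ and $\|\cdot\|_{s}=\|\cdot\|_{L^{s}(\Omega)}$. Decay will be measured in the norm of $L^{p-1}X$, where
\begin{equation*}
  \|g\|_{X}=\|g\|_{n(p-1)}+\|g\|_{\infty}.
\end{equation*}
Implicit constants, and those denoted by $C$, depend only on $n,N,p$; those denoted by $C_{R}$ depend also on $R$.

We begin with the radial solution.

\begin{theorem}[Decay of the radial solution]\label{the:radial}
  Assume \eqref{eq:range} and let $(u_{0},u_{1})\in\mathcal{D}_{R}$ be radial. Then \eqref{eq:pb} with these data has a unique global solution $u$ in the class \eqref{eq:class}. It is radial, and
  \begin{equation*}
    \|u\|_{L^{p-1}X}\lesssim E(u)^{1/2}\le C_{R},\qquad
    \|\partial u\|_{L^{\infty}H^{N}}\le C_{R}.
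  \end{equation*}
\end{theorem}

We can now state the stability theorem.

\begin{theorem}\label{the:main}
  Assume \eqref{eq:range}. For every $R>0$ there is $\epsilon=\epsilon(R,n,N,p)>0$ with the following property. If $(u_{0},u_{1})\in\mathcal{D}_{R}$ is radial and $(v_{0},v_{1})\in\mathcal{D}_{R}$ satisfies
  \begin{equation*}
    \eta:=\|\nabla(v_{0}-u_{0})\|_{2}+\|v_{1}-u_{1}\|_{2}\le\epsilon,
  \end{equation*}
  then \eqref{eq:pb} has a unique global solution $v$ in the class \eqref{eq:class}. Moreover
  \begin{equation*}
    \|v\|_{L^{p-1}X}+\|\partial v\|_{L^{\infty}H^{N}}\le C_{R},\qquad
    \|\partial(v-u)\|_{L^{\infty}L^{2}}\le C_{R}\,\eta.
  \end{equation*}
\end{theorem}

\begin{remark}
  This contains the main result of \cite{DAncona}, Theorem 1.5 there. That theorem assumes $N\ge\frac52n$, $p>n+3$ and, through the hypotheses of \cite[Theorem 1.4]{DAncona}, $p>N$ and a weighted condition on $(u_{0},u_{1})$. Hence \eqref{eq:range} holds. Its perturbations are small in $H^{N+1}\times H^{N}$, so we may take $R=\|u_{0}\|_{H^{N+1}}+\|u_{1}\|_{H^{N}}+1$. If $n+3<p\le N$, Theorem \ref{the:main} with $n+3$ in place of $N$ still gives a global classical solution. For $n=3$ and $N=1$ it covers all supercritical powers $p>5$.
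\end{remark}

The weak--strong uniqueness statement that accompanies the theorem in \cite{DAncona} remains valid. It plays no role in the proof of Theorem \ref{the:main}, and we include it for completeness.

\begin{theorem}\label{the:ws}
  In Theorem \ref{the:main}, suppose also that $N>\frac n2+1$. Let
  $\underline{v}\in C([0,T];H^{1}_{0})\cap C^{1}([0,T];L^{2})\cap L^{\infty}_{T}L^{p+1}$
  solve \eqref{eq:pb} in the sense of distributions, with the same data as $v$, and let $E(\underline{v}(t))\le E(\underline{v}(0))$. Then $\underline{v}=v$ on $[0,T]$.
\end{theorem}

The idea of the proof is that, by Gronwall's lemma, the norm of $L^{p-1}X$ controls both the highest Sobolev norm of a solution and the energy norm of the difference of two solutions. For the radial solution this norm is finite by a Morawetz identity. For $w=v-u$ it is small, by interpolation between a Strichartz norm at the energy level, which is small, and the highest Sobolev norm, which is bounded. The equation for $w$ is never differentiated. We do not recover the pointwise decay rate of \cite{DAncona}, which is not needed here.

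The ingredients are classical. The multiplier is a variant of that of Morawetz \cite{Morawetz}, with a bounded increasing weight of the kind used in \cite{MetcalfeSogge}. Morawetz estimates were combined with radial pointwise bounds in \cite{GSV}, and in \cite{Tao}, where the resulting spacetime bound is used to propagate a higher norm. For radial solutions outside a ball they were used in \cite{LSZ} (Schr\"odinger equation, including supercritical powers) and in \cite{Xu} (wave equation, $3<p<5$). Bounding solutions in a high norm and comparing them in a low one is a standard device for hyperbolic problems \cite{Majda}. Theorem \ref{the:ws} is proved by the method of Struwe \cite{Struwe}. Apart from textbook facts, the only result we quote is the Strichartz estimate for the linear equation without potential, which is also the starting point of \cite{DAncona}.

Section \ref{sec:linear} recalls the linear estimates. Section \ref{sec:radial} contains the local theory and the proof of Theorem \ref{the:radial}. Theorems \ref{the:main} and \ref{the:ws} are proved in Sections \ref{sec:quasi} and \ref{sec:ws}.

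\section{Linear theory}\label{sec:linear}

Let $\Lambda$ be the square root of the nonnegative Dirichlet Laplacian on $\Omega$, and let $D_{k}$ be the domain of $\Lambda^{k}$. Thus
\begin{equation*}
  D_{0}=L^{2},\qquad D_{1}=H^{1}_{0},\qquad
  D_{k+2}=\{g\in H^{1}_{0}:\Delta g\in D_{k}\}.
\end{equation*}
By elliptic regularity, $D_{k}$ is a closed subspace of $H^{k}$ containing $H^{k}_{0}$, and
\begin{equation}\label{eq:equiv}
  \|(1+\Lambda)^{k}g\|_{2}\simeq\|g\|_{H^{k}}\quad(g\in D_{k}),\qquad
  \|(1+\Lambda)^{k}\Lambda g\|_{2}\simeq\|\nabla g\|_{H^{k}}\quad(g\in D_{k+1}).
\end{equation}
The second equivalence follows from the first and from $\|\nabla g\|_{H^{k}}\lesssim\|\Delta g\|_{H^{k-1}}+\|\nabla g\|_{2}$, $k\ge1$. To get this inequality, apply the usual elliptic estimates to $\chi g$ and $(1-\chi)g$, where $\chi$ is a cutoff equal to $1$ near the ball. The $L^{2}$ norm of $g$ then occurs only on the support of $\chi$, where Hardy's inequality controls it.

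In the same way, applying Stein's extension operator to $\chi g$, we can extend $g\in H^{N+1}\cap H^{1}_{0}$ to $\mathbb{R}^{n}$ while increasing $\|g\|_{s}$ and $\|\nabla g\|_{H^{k}}$ by at most a constant factor. So the Gagliardo--Nirenberg inequalities \cite{Nirenberg} hold for such $g$, with $\|\nabla g\|_{H^{k-1}}$ in place of $\|\nabla^{k}g\|_{2}$. In particular, with $2^{*}=\frac{2n}{n-2}$,
\begin{equation}\label{eq:sob}
  \|g\|_{2^{*}}\lesssim\|\nabla g\|_{2},\qquad
  \|g\|_{\infty}\le\|g\|_{X}\lesssim\|\nabla g\|_{H^{N}}.
\end{equation}

The solution of $\square z=F$ with Dirichlet conditions and data $(z_{0},z_{1})$ is
\begin{equation}\label{eq:duhamel}
  z(t)=\cos(t\Lambda)z_{0}+\frac{\sin(t\Lambda)}{\Lambda}z_{1}
  +\int_{0}^{t}\frac{\sin((t-\tau)\Lambda)}{\Lambda}F(\tau)\,d\tau.
\end{equation}
If $(z_{0},z_{1})\in D_{k+1}\times D_{k}$ and $F\in L^{1}_{T}D_{k}$, the spectral theorem and \eqref{eq:equiv} give $z\in C([0,T];D_{k+1})\cap C^{1}([0,T];D_{k})$ and
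\begin{equation}\label{eq:energy}
  \|\partial z(t)\|_{H^{k}}\lesssim\|\partial z(0)\|_{H^{k}}+\int_{0}^{t}\|F(\tau)\|_{H^{k}}\,d\tau.
\end{equation}

\begin{proposition}[Strichartz estimate]\label{pro:str}
  Let $2<q<\infty$ and $\frac1q+\frac nr=\frac n2-1$. Then, with a constant independent of $T$,
  \begin{equation}\label{eq:str}
    \|z\|_{L^{q}_{T}L^{r}}\lesssim\|\nabla z_{0}\|_{2}+\|z_{1}\|_{2}+\|F\|_{L^{1}_{T}L^{2}}.
  \end{equation}
\end{proposition}

\begin{proof}
  By \eqref{eq:duhamel} and Minkowski's inequality we may take $F=0$. Define $s$ by $\frac1q=\frac{n-1}{2}(\frac12-\frac1s)$, and let $\gamma=\frac{n+1}{(n-1)q}\in(0,1)$. The theorem of Smith and Sogge \cite{SS95,SS00}, Burq \cite{Burq} and Metcalfe \cite{Metcalfe} states that, outside a smooth strictly convex obstacle,
  \begin{equation*}
    \|z\|_{L^{q}L^{s}}\lesssim\|\Lambda^{\gamma}z_{0}\|_{2}+\|\Lambda^{\gamma-1}z_{1}\|_{2}.
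  \end{equation*}
  (Their Sobolev norms, defined by cutoffs, are equivalent to the spectral ones for orders in $[-1,1]$, by duality and interpolation.) Apply this to $\Lambda^{1-\gamma}z$ and use the Sobolev inequality $\|g\|_{r}\lesssim\|\Lambda^{1-\gamma}g\|_{s}$. The latter holds because $\frac ns-\frac nr=1-\gamma$ and the Dirichlet heat kernel is dominated by the Euclidean one.
\end{proof}

\section{The global radial solution}\label{sec:radial}

We first collect the facts about $f$ and about local solutions that we need. No symmetry is assumed until Section \ref{sub:proof}.

\begin{lemma}\label{lem:cc}
  For $0\le k\le N$, the map $f_{k}:H^{N+1}\times\dots\times H^{N+1-k}\to H^{N-k}$ is continuous, and $f_{k}(\psi_{0},\dots,\psi_{k})\in H^{N-k}_{0}$ if $\psi_{0}\in H^{1}_{0}$. Moreover $\mathcal{D}_{R}\subset D_{N+1}\times D_{N}$.
\end{lemma}

\begin{proof}
  Let $\psi_{j}\in C^{\infty}_{c}(\overline{\Omega})$ and $d=k+|\alpha|\le N$. Then $\partial_{x}^{\alpha}f_{k}$ equals $f(\psi_{0})$ if $d=0$, and otherwise is a linear combination of terms
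  \begin{equation}\label{eq:chain}
    f^{(\ell)}(\psi_{0})\prod_{i=1}^{\ell}\partial_{x}^{\alpha_{i}}\psi_{j_{i}},\qquad
    d_{i}:=j_{i}+|\alpha_{i}|\ge1,\qquad d_{1}+\dots+d_{\ell}=d.
  \end{equation}
  Since $\ell\le N<p$, the function $f^{(\ell)}$ is continuous and vanishes at $0$. Since $N+1>\frac n2$, we have $H^{N+1}\subset L^{\infty}$ and $H^{N+1-d_{i}}\subset L^{2d/d_{i}}$. By H\"older's inequality, each of these expressions is a continuous $L^{2}$ valued function of $(\psi_{j})\in\prod H^{N+1-j}$. By density, the expansion holds on the whole product space and $f_{k}$ is continuous. If the $\psi_{j}$ are smooth and $\psi_{0}=0$ on $\partial\Omega$, all the expressions vanish on $\partial\Omega$, so $f_{k}\in H^{N-k}_{0}$. The case of a general $\psi_{0}\in H^{N+1}\cap H^{1}_{0}$ follows again by density.

  Now take data in $\mathcal{D}_{R}$. By \eqref{eq:psi} and induction, $\psi_{j}\in H^{N+1-j}$ for $j\le N+1$, and $f_{k}\in H^{N-k}_{0}\subset D_{N-1-k}$ for $k\le N-1$. We have $\psi_{N+1}\in D_{0}$ and $\psi_{N}\in D_{1}$. If $\psi_{k+2}\in D_{N-1-k}$, then $\Delta\psi_{k}=\psi_{k+2}+f_{k}\in D_{N-1-k}$, and $\psi_{k}\in H^{1}_{0}$ gives $\psi_{k}\in D_{N+1-k}$. Descending to $k=1,0$ proves the last claim.
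\end{proof}

From now on we fix the exponents
\begin{equation*}
  q=\frac{p-1}{2},\qquad \frac nr=\frac n2-1-\frac1q,\qquad
  b=\frac{2}{n-2},\qquad a=p-1-b.
\end{equation*}
Since $p>5$, we have $b\le2<q<a<2q$. In particular \eqref{eq:str} holds for $(q,r)$.

\begin{lemma}\label{lem:ineq}
  For $g,h\in H^{N+1}\cap H^{1}_{0}$ we have
  \begin{align}
    \|f(g)-f(h)\|_{2}&\lesssim(\|g\|_{X}+\|h\|_{X})^{p-1}\|\nabla(g-h)\|_{2},\label{eq:low}\\
    \|f(g)\|_{H^{N}}&\lesssim\|g\|_{X}^{p-1}\|\nabla g\|_{H^{N}},\label{eq:high}\\
    \|g\|_{X}^{p-1}&\lesssim\|g\|_{\infty}^{a}(\|\nabla g\|_{2}+\|g\|_{\infty})^{b},\label{eq:holder}\\
    \|g\|_{X}^{2}&\lesssim\|g\|_{r}\|\nabla g\|_{H^{N}}.\label{eq:interp}
  \end{align}
\end{lemma}

\begin{proof}
  For \eqref{eq:low}, use $|f(g)-f(h)|\le p(|g|+|h|)^{p-1}|g-h|$, H\"older's inequality with $\frac12=\frac1n+\frac1{2^{*}}$, and \eqref{eq:sob}.

  The case $h=0$ bounds $\|f(g)\|_{2}$. The derivatives of $f(g)$ of order $1\le d\le N$ are given by \eqref{eq:chain} with $k=0$. There we use
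  \begin{equation*}
    \|f^{(\ell)}(g)\|_{\infty}\lesssim\|g\|_{\infty}^{p-\ell},\qquad
    \|\partial_{x}^{\alpha_{i}}g\|_{2d/d_{i}}\lesssim\|g\|_{\infty}^{1-d_{i}/d}\|\nabla g\|_{H^{N}}^{d_{i}/d},
  \end{equation*}
  and obtain \eqref{eq:high}; this is Moser's estimate.

  Since $nb=2^{*}$, we have $\||g|^{p-1}\|_{n}\le\|g\|_{\infty}^{a}\|g\|_{2^{*}}^{b}$, which gives \eqref{eq:holder}.

  Finally, $\theta=q/a\in(0,1)$ satisfies $\theta\frac nr=(1-\theta)(\frac n2-1)$, as this reduces to $(2q-a)(\frac n2-1)=1$. This is the scaling condition of the Gagliardo--Nirenberg inequality $\|g\|_{\infty}\lesssim\|g\|_{r}^{\theta}\|\nabla^{n-1}g\|_{2}^{1-\theta}$ on $\mathbb{R}^{n}$. As $N\ge n-2$, we get $\|g\|_{\infty}^{a}\lesssim\|g\|_{r}^{q}\|\nabla g\|_{H^{N}}^{a-q}$. By \eqref{eq:holder} and \eqref{eq:sob}, it follows that $\|g\|_{X}^{2q}\lesssim\|g\|_{r}^{q}\|\nabla g\|_{H^{N}}^{q}$, which is \eqref{eq:interp}.
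\end{proof}

\begin{lemma}[Local existence]\label{lem:local}
  For data in $\mathcal{D}_{R}$, Problem \eqref{eq:pb} has a unique maximal solution $v$ with the regularity \eqref{eq:class} on an interval $[0,T^{*})$. It satisfies
  \begin{equation}\label{eq:gronwall}
    \|\partial v\|_{L^{\infty}_{T}H^{N}}\le CR\exp\bigl(C\|v\|_{L^{p-1}_{T}X}^{p-1}\bigr),\qquad T<T^{*}.
  \end{equation}
  If $\|v\|_{L^{p-1}_{T^{*}}X}<\infty$, then $T^{*}=\infty$.
\end{lemma}

\begin{proof}
  By Lemma \ref{lem:cc} the data lie in $D_{N+1}\times D_{N}$, and this is all we shall use besides their size. Let $K$ be a large multiple of $R$ and let $\tau\le1$. Let $\mathcal{B}$ be the set of $g\in C([0,\tau];H^{1}_{0})$ such that $g(t)\in D_{N+1}$ and $\|g(t)\|_{H^{N+1}}\le K$ for all $t$. By weak compactness, $\mathcal{B}$ is closed in $C([0,\tau];H^{1}_{0})$. For $g\in\mathcal{B}$, Lemmas \ref{lem:cc} and \ref{lem:ineq} show that $f(g)$ is continuous in $L^{2}$ and bounded in $D_{N}$, so it belongs to $L^{\infty}_{\tau}D_{N}$. Define $\Phi g$ by \eqref{eq:duhamel} with data $(v_{0},v_{1})$ and $F=-f(g)$. From \eqref{eq:energy} with $k=N$ and $k=0$, and from
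  \begin{equation}\label{eq:L2}
    \|z(t)\|_{2}\le\|z(0)\|_{2}+t\|z_{t}\|_{L^{\infty}_{t}L^{2}},
  \end{equation}
  we get
  \begin{equation*}
    \|\Phi g\|_{L^{\infty}_{\tau}H^{N+1}}\le\tfrac12K+C\tau K^{p},\qquad
    \|\Phi g-\Phi h\|_{L^{\infty}_{\tau}H^{1}}\le C\tau K^{p-1}\|g-h\|_{L^{\infty}_{\tau}H^{1}}.
  \end{equation*}
  So $\Phi$ is a contraction of $\mathcal{B}$ for some $\tau=\tau(R)>0$. Its fixed point is a solution with $(v,v_{t})$ continuous in $D_{N+1}\times D_{N}$, which we continue to a maximal interval. Uniqueness follows from \eqref{eq:energy}, \eqref{eq:low} and Gronwall's lemma.

  Suppose that $v\in C^{j}H^{N+1-j}$ for $j\le k+1$, where $0\le k\le N-1$. Then $f(v)\in C^{k}H^{N-k}$ by Lemma \ref{lem:cc} (regularize $v$ in $x$ to justify the chain rule), and the equation gives $v\in C^{k+2}H^{N-1-k}$. By induction, and since $H^{1}_{0}$ is closed in $H^{1}$, we obtain \eqref{eq:class}.

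  Estimate \eqref{eq:gronwall} follows from \eqref{eq:energy}, \eqref{eq:high} and Gronwall's lemma. If $T^{*}$ and $\|v\|_{L^{p-1}_{T^{*}}X}$ were both finite, then $(v,v_{t})$ would be bounded in $D_{N+1}\times D_{N}$ by \eqref{eq:gronwall} and \eqref{eq:L2}. The construction above would then extend $v$ past $T^{*}$.
\end{proof}

\subsection{Proof of Theorem \ref{the:radial}}\label{sub:proof}

Let $u$ be the maximal solution given by Lemma \ref{lem:local}. It is radial by uniqueness, and its energy $E=E(u)$ is constant and at most $C_{R}$. Put $\rho=|x|$, $\kappa=\frac{n-1}{2}\ge1$ and $\phi=\rho^{\kappa}u$. Then
\begin{equation*}
  \phi_{tt}-\phi_{\rho\rho}+G_{\phi}=0,\qquad\phi(t,1)=0,\qquad
  G(\rho,\phi)=\frac{\kappa(\kappa-1)}{2}\,\frac{\phi^{2}}{\rho^{2}}
  +\frac{|\phi|^{p+1}}{(p+1)\rho^{\kappa(p-1)}},
\end{equation*}
and
\begin{equation*}
  E=|\mathbb{S}^{n-1}|\int_{1}^{\infty}\bigl(\tfrac12\phi_{t}^{2}+\tfrac12\phi_{\rho}^{2}+G\bigr)d\rho.
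\end{equation*}
Here $G_{\phi}$ and $G_{\rho}$ denote partial derivatives, and $-G_{\rho}\ge G/\rho\ge0$.

Let $\delta=\frac a2-1>0$ and $h(\rho)=1+\delta-\rho^{-\delta}$. We multiply the equation by $h\phi_{\rho}$ and integrate by parts, which is allowed since $\phi$ is $C^{k}$ in time with values in $H^{2-k}(1,\infty)$, $k=0,1,2$. As $\phi_{t}$ and $G$ vanish at $\rho=1$, we find
\begin{equation*}
  -\frac{d}{dt}\int_{1}^{\infty}h\phi_{t}\phi_{\rho}\,d\rho
  =\frac12\int_{1}^{\infty}h'(\phi_{t}^{2}+\phi_{\rho}^{2})\,d\rho
  +\frac{h(1)}{2}\phi_{\rho}(t,1)^{2}
  +\int_{1}^{\infty}(-hG_{\rho}-h'G)\,d\rho.
\end{equation*}
Since $\delta\le h\le1+\delta$ and $h'=\delta\rho^{-1-\delta}\le h/\rho$, all three terms on the right are nonnegative, while $|\int h\phi_{t}\phi_{\rho}\,d\rho|\lesssim E$. Hence
\begin{equation}\label{eq:mor}
  \int_{0}^{T^{*}}M(t)\,dt\lesssim E,\qquad
  M(t):=\int_{1}^{\infty}\rho^{-1-\delta}\phi_{\rho}^{2}\,d\rho.
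\end{equation}

We have $|u|\le\rho^{-1}|\phi|\le\rho^{-1}\int_{1}^{\rho}|\phi_{\rho}|$. Applying the Cauchy--Schwarz inequality in two ways, we get
\begin{equation*}
  u^{2}\lesssim\rho^{-1}E\qquad\text{and}\qquad u^{2}\le\rho^{\delta}M(t).
\end{equation*}
Therefore $|u|^{a}=(u^{2})^{\delta}u^{2}\lesssim E^{\delta}M(t)$, and also $\|u\|_{\infty}\lesssim E^{1/2}$. By \eqref{eq:holder} and \eqref{eq:mor},
\begin{equation*}
  \int_{0}^{T^{*}}\|u\|_{X}^{p-1}dt\lesssim E^{\delta+b/2}\int_{0}^{T^{*}}M(t)\,dt\lesssim E^{(p-1)/2}.
\end{equation*}
Lemma \ref{lem:local} now gives $T^{*}=\infty$ and $\|\partial u\|_{L^{\infty}H^{N}}\le C_{R}$.\qed

\section{Global quasiradial solutions}\label{sec:quasi}

We now prove Theorem \ref{the:main}. Let $u$ be the solution of Theorem \ref{the:radial}, and let $v$ be the maximal solution with data $(v_{0},v_{1})$, defined on $[0,T^{*})$. Set
\begin{equation*}
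  w=v-u,\qquad A(T)=\|w\|_{L^{p-1}_{T}X},\qquad 0\le T<T^{*}.
\end{equation*}
The function $A$ is continuous and $A(0)=0$.

Suppose that $A(T)\le1$. Then $u$ and $v$ are bounded by $C_{R}$ in $L^{p-1}_{T}X$. Applying \eqref{eq:gronwall} to each of them, we get
\begin{equation}\label{eq:whigh}
  \|\partial w\|_{L^{\infty}_{T}H^{N}}\le\|\partial u\|_{L^{\infty}_{T}H^{N}}+\|\partial v\|_{L^{\infty}_{T}H^{N}}\le C_{R}.
\end{equation}
Next, $\square w=F:=f(u)-f(v)$, and by \eqref{eq:low}
\begin{equation*}
  \|F(t)\|_{2}\lesssim m(t)\|\partial w(t)\|_{2},\qquad
  m=(\|u\|_{X}+\|v\|_{X})^{p-1},\qquad\int_{0}^{T}m\,dt\le C_{R}.
\end{equation*}
The energy estimate \eqref{eq:energy} with $k=0$ and Gronwall's lemma give $\|\partial w\|_{L^{\infty}_{T}L^{2}}\le C_{R}\eta$. Thus $\|F\|_{L^{1}_{T}L^{2}}\le C_{R}\eta$, and by \eqref{eq:str}
\begin{equation}\label{eq:wlow}
  \|\partial w\|_{L^{\infty}_{T}L^{2}}+\|w\|_{L^{q}_{T}L^{r}}\le C_{R}\eta.
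\end{equation}
Since $p-1=2q$, taking the $L^{q}(0,T)$ norm of \eqref{eq:interp} and using \eqref{eq:whigh}, \eqref{eq:wlow} yields
\begin{equation*}
  A(T)^{2}\lesssim\|w\|_{L^{q}_{T}L^{r}}\|\nabla w\|_{L^{\infty}_{T}H^{N}}\le C_{R}\eta.
\end{equation*}

The constants do not depend on $T$. So we can choose $\epsilon=\epsilon(R,n,N,p)$ such that, for $\eta\le\epsilon$, the bound $A(T)\le1$ implies $A(T)\le\frac12$. By continuity, $A\le\frac12$ on all of $[0,T^{*})$. Hence $\|v\|_{L^{p-1}_{T^{*}}X}\le C_{R}$, and Lemma \ref{lem:local} shows that $v$ is global and unique in the class \eqref{eq:class}. The remaining bounds follow from \eqref{eq:whigh} and \eqref{eq:wlow}.\qed

\section{Weak--strong uniqueness}\label{sec:ws}

To prove Theorem \ref{the:ws} we argue as in \cite{Struwe,DAncona}. Let now $w=\underline{v}-v$ and $P(s)=|s|^{p+1}/(p+1)$. By the uniform convexity of $P$,
\begin{equation*}
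  H(t):=\int_{\Omega}\bigl(\tfrac12|\partial w|^{2}+P(v+w)-P(v)-f(v)w\bigr)dx
  \gtrsim\|\partial w\|_{2}^{2}+\|w\|_{p+1}^{p+1}.
\end{equation*}
Expanding $E(\underline{v})$ and using the equation for $v$, we find
\begin{equation*}
  H=E(\underline{v})-E(v)-B\le-B,\qquad
  B(t):=\int_{\Omega}(v_{t}w_{t}-v_{tt}w)\,dx,\qquad B(0)=0.
\end{equation*}
Let $Y=H^{1}_{0}\cap L^{p+1}$. Since $N>\frac n2+1$, we have $v_{t}\in C^{1}Y\cap C^{2}L^{2}$, and $v,v_{t}$ are bounded. The equations give $w_{tt}=\Delta w-f(v+w)+f(v)\in L^{\infty}_{T}Y'$ and $v_{ttt}=\Delta v_{t}-f'(v)v_{t}$. Hence $B$ is Lipschitz and, for almost every $t$,
\begin{equation*}
  -B'=\int_{\Omega}v_{t}\bigl(f(v+w)-f(v)-f'(v)w\bigr)dx
  \le C_{R}\bigl(\|w\|_{2}^{2}+\|w\|_{p+1}^{p+1}\bigr).
\end{equation*}
As $\|w(t)\|_{2}^{2}\lesssim T\int_{0}^{t}H$, we obtain $H(t)\le C_{R}(1+T^{2})\int_{0}^{t}H$. By Gronwall's lemma $H=0$, and so $w=0$.\qed

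\end{document}
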